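\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tomega}{\widetilde{\omega}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
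\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\conv}{Conv}

\begin{document}

\title[Compatible $\SL$-actions: a short proof]{A short proof of the
  classification of compatible $\SL$-actions on affine $\TT$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14L30, 14M25,
  14R20, 14M17.\\
  \indent{\it Key words}: polyhedral divisors, $\SL$-actions, Demazure
  roots, invariant prime divisors.}

\begin{abstract}
  Arzhantsev and Liendo described by means of polyhedral divisors the
  $\SL$-actions on an affine $\TT$-variety that are normalized by
  $\TT$, provided that the action is of fiber type or the variety has
  complexity one. We give a short proof of their result that needs no
  classification of locally nilpotent derivations. In the horizontal
  case the polyhedral divisor is read off from the surface of pairs of
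  distinct points of the projective line.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic
zero. Fix mutually dual lattices $M$ and $N$ of rank $n$ and the torus
$\TT=\spec\KK[M]$. By a \emph{$\TT$-variety} we mean a normal variety
$X$ on which $\TT$ acts effectively; the number $\dim X-n$ is its
\emph{complexity}. Altmann and Hausen \cite{AH06} showed that every
affine $\TT$-variety is given by a polyhedral divisor $\DD$, with some
tail cone $\sigma$, on a variety $Y$ whose dimension is the complexity.

Following Arzhantsev and Liendo \cite{AL12}, call an $\SL$-action on
$X$ \emph{compatible} when $\TT$ normalizes its image in $\Aut(X)$
without centralizing it. Such an action is of \emph{fiber type} when a
general $\SL$-orbit lies in the closure of a $\TT$-orbit. The remaining
ones are of \emph{horizontal type}. The main result of \cite{AL12}
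describes in terms of $\DD$ the actions of fiber type in any complexity
\cite[Theorem~2.12]{AL12} and the actions of horizontal type in
complexity one \cite[Theorem~2.18]{AL12}. We give a simpler proof of
both statements (see Theorems~\ref{th:fiber} and~\ref{th:hor}).

The proof in \cite{AL12}, which is the only one known to us, rests on
Liendo's classification of homogeneous locally nilpotent derivations
(LNDs) \cite{Lie10a,Lie10b}. In the horizontal case it takes two
derivations from that classification, each with its own coloring,
marked point and point at infinity. It computes their commutator in
general and determines by a case analysis when the result comes from a
grading. Langlois and Perepechko \cite{LP14} take the theorem as an
input and derive from it the open orbit and the colored cone of $X$ as
a spherical variety.

We go in the opposite direction and begin with the open orbit of the
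group generated by $\SL$ and $\TT$. Unless the action is compatible
with a bigger torus, the quotient of this orbit by the center is the
surface of ordered, or of unordered, pairs of distinct points of
$\PP^1$. These two surfaces account for the two families in the
theorem. The point is that the theorem prescribes only two numbers for
each vertex of $\DD$: its denominator, and its value on the root $e$ of
$\SL$. Both are given by orders of vanishing of functions that come
from the surface, so they can be found by inspection. The only
commutator needed in the horizontal case is that of two explicit
derivations in the existence proof. We also find that the root
condition in the theorem just says that the rays of $\sigma$ missing
$\deg\DD$ are orthogonal to $e$.

Apart from textbook facts on algebraic groups, we quote two results:
the Altmann--Hausen presentation, and the list of invariant prime
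divisors of a $\TT$-variety of complexity one \cite{PS11}. Neither
involves $\SL$ or LNDs. We use no result of
\cite{AL12,Lie10a,Lie10b} and no Luna--Vust theory.

Several of the ideas have earlier sources. That $X$ is spherical in the
horizontal case is pointed out in \cite{AL12}. The two surfaces are
classical, and Flenner and Zaidenberg \cite[Section~4]{FZ05} found
their divisors, which is the case $n=1$ of the two families. Polyhedral
divisors of spherical varieties, for a torus commuting with the group,
are computed in \cite{AKP15}. The additional torus in the proof of
Lemma~\ref{lm:orbit} is the usual one for horospherical actions, see
\cite{Pop86} and \cite[Section~3]{AL12}. The first half of the proof of
Theorem~\ref{th:fiber} is a version of the toric argument of
\cite{Dem70,Lie10a}, phrased with the degree function of an LND
\cite{Fre06}.

Throughout, varieties are irreducible, $v(m)$ is the pairing of $v\in
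N_\QQ=N\otimes\QQ$ with $m\in M$, and a ray of a cone is denoted by the
same letter as its primitive lattice vector.

\tableofcontents

\section{Preliminaries}

Here we fix the notation and state the two results that we quote.

\subsection{Polyhedral divisors and roots}

Let $\sigma\subseteq N_\QQ$ be a pointed polyhedral cone and let $Y$ be
a normal variety, projective over an affine one. A
\emph{$\sigma$-polyhedral divisor} $\DD=\sum_Z\Delta_Z\cdot Z$ assigns
to each prime divisor $Z\subseteq Y$ the sum $\Delta_Z$ of a polytope
and $\sigma$, with $\Delta_Z=\sigma$ for almost all $Z$. For $m\in M$
put
\[
\DD(m)=\sum_Z\min\{v(m)\mid v\text{ is a vertex of }\Delta_Z\}\cdot Z .
\]
We always assume that $\DD$ is \emph{proper}: $\DD(m)$ is $\QQ$-Cartier
and semiample for $m$ in the dual cone $\sigma^\vee$, and big for $m$
in its interior. Put $K=\KK(Y)$ and
\[
A=\bigoplus_{m\in\sigma^\vee\cap M}A_m\chi^m\subseteq K[M],\qquad
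A_m=\{f\in K^*\mid \divi f+\DD(m)\geq0\}\cup\{0\}.
\]

\begin{theorem}[{\cite[Section~3]{AH06}}]
  The scheme $X=X[Y,\DD]=\spec A$ is an affine $\TT$-variety with
  $\KK(X)^\TT=K$, and the weights of $A$ generate the group $M$ and the
  cone $\sigma^\vee$. Every affine $\TT$-variety has this form.
\end{theorem}

Thus the homogeneous rational functions of degree $m$ on $X$ form the
line $K\chi^m$. For $\psi\in\Hom(M,K^*)$ we may take $\psi(m)\chi^m$ as
the new $\chi^m$. This does not change $X$, and it translates each
$\Delta_Z$ by the lattice vector $m\mapsto\ord_Z\psi(m)$. We call this
a \emph{shift} of $\DD$.

A lattice vector $e$ is a \emph{root} of a cone \cite{Dem70} if the
cone is pointed, one of its rays $\rho_e$ has $\rho_e(e)=-1$, and all
other rays $\rho$ have $\rho(e)\geq0$. If both $e$ and $-e$ are roots,
then $e$ is an \emph{$\SL$-root}.

\subsection{Invariant divisors in complexity one}

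In complexity one $Y=C$ is a smooth curve. We put
$\deg\DD=\sum_{z\in C}\Delta_z$ if $C$ is projective and
$\deg\DD=\emptyset$ if $C$ is affine. Properness implies
$\deg\DD\subseteq\sigma\setminus\{0\}$. For $v\in N_\QQ$ let $\mu(v)$
be the least positive integer with $\mu(v)v\in N$. For $f\in K^*$, a
point $z\in C$ and a ray $\rho$ put
\[
\nu_{z,v}(f\chi^m)=\ord_zf+v(m),\qquad \nu_\rho(f\chi^m)=\rho(m).
\]

\begin{theorem}[{\cite[Proposition~3.14 and Corollary~3.17]{PS11}}]
  \label{th:PS}
  The $\TT$-stable prime divisors of $X[C,\DD]$ correspond bijectively
  to the pairs $(z,v)$, where $z\in C$ and $v$ is a vertex of
  $\Delta_z$, together with the rays $\rho$ of $\sigma$ that do not
  meet $\deg\DD$. The order of a homogeneous rational function along
  these divisors is given by $\mu(v)\nu_{z,v}$ and by $\nu_\rho$,
  respectively.
\end{theorem}

Since $X$ is normal, a homogeneous rational function belongs to $A$
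exactly when all these orders are non-negative.

\section{Classification of compatible $\SL$-actions}

After some generalities, we treat the actions of fiber type in any
complexity and then the actions of horizontal type in complexity one.

\subsection{$\SL$-actions and $\slt$-triples}
\label{sec:triples}

An $\SL$-action on $X=X[Y,\DD]$ is determined by the derivations
$\delta,\partial_+,\partial_-$ of $A$ that correspond to the standard
basis of $\slt$. They satisfy $[\partial_+,\partial_-]=\delta$ and
$[\delta,\partial_\pm]=\pm2\partial_\pm$, and the unitriangular
subgroups $U_\pm$ act by $\exp(\tau\partial_\pm)$, $\tau\in\KK$.

Suppose that the action is compatible. The $\TT$-translates of a
finite-dimensional $\SL$-submodule generating $A$ span a
finite-dimensional module for both groups. Hence $\TT$ and the image of
$\SL$ generate a connected reductive group $G\subseteq\Aut(X)$. The
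torus $\TT$ acts on $\slt$ through a maximal torus of $\PSL$. After an
inner automorphism of $\SL$, therefore, $\delta$ is homogeneous of
degree $0$ and the $\partial_\pm$ are homogeneous of degrees $\pm e$
for some non-zero $e\in M$. As in \cite{AL12}, compatible actions are
always taken in this position. By Rosenlicht's theorem $K$ separates
general $\TT$-orbits, so the action is of fiber type if and only if
$\partial_+(K)=\partial_-(K)=0$.

For $p\in N$ let $\delta_p$ be the derivation $f\chi^m\mapsto
p(m)f\chi^m$. The next lemma is standard, cf.\ \cite[4.15]{FZ05} and
\cite[Proposition~2.1]{AL12}.

\begin{lemma}\label{lm:integrate}
  Let $\partial_\pm$ be homogeneous LNDs of $A$ of degrees $\pm e$ such
  that $[\partial_+,\partial_-]=\delta_p$, where $p\in N$ and $p(e)=2$.
  Then they define a compatible $\SL$-action on $X$. It is effective if
  $p$ is primitive. Otherwise $p/2$ is a primitive lattice vector and
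  the kernel of the action is $\{\pm1\}$.
\end{lemma}

\begin{proof}
  The three derivations form an $\slt$-triple. The submodule generated
  by a homogeneous $g\in A$ is spanned by the elements
  $\partial_-^i\partial_+^jg$, so it is finite-dimensional. Hence $A$
  is a rational $\SL$-module. The subgroups $U_\pm$ generate $\SL$, act
  by algebra automorphisms, and are normalized by $\TT$ with non-zero
  weights. This gives a compatible action. Finally, $-1\in\SL$ acts in
  degree $m$ by $(-1)^{p(m)}$, and $p(e)=2$.
\end{proof}

\subsection{Actions of fiber type}

A homomorphism $\psi$ from $M$ to the group of units $A_0^*$ gives an
automorphism $f\chi^m\mapsto\psi(m)f\chi^m$ of $A$. In the next theorem
actions are counted up to conjugation by these automorphisms. If
$A_0^*=\KK^*$, this is conjugation by $\TT$.

\begin{theorem}\label{th:fiber}
  The degree $e$ of $\partial_+$ gives a bijection from the compatible
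  $\SL$-actions of fiber type on $X[Y,\DD]$ to those $\SL$-roots $e$ of
  $\sigma$ for which $\DD(e)$ is principal and $\DD(e)+\DD(-e)=0$. The
  action belonging to $e$ is given by
  \begin{equation}\label{eq:fiber}
    \partial_\pm(f\chi^m)=\rho_{\pm e}(m)\,\varphi^{\pm1}f\chi^{m\pm e},
  \end{equation}
  where $\varphi\in K^*$ and $\divi\varphi=-\DD(e)$. It is effective if
  and only if $p=\rho_{-e}-\rho_e$ is primitive. Otherwise $p/2$ is
  primitive and $\PSL$ acts effectively.
\end{theorem}

\begin{proof}
  Consider an action of fiber type, and let $m$ be a weight of $A$.
  For $0\neq g\in A_m\chi^m$ let $\rho_\pm(m)$ be the degree in $\tau$
  of the polynomial $\exp(\tau\partial_\pm)g$. It depends only on $m$,
  because $\partial_\pm$ is $K$-linear. It is non-negative and additive
  in $m$, so it defines a vector $\rho_\pm\in\sigma\cap N$. As
  $\partial_\pm\neq0$ lowers this degree by one, $\rho_\pm(\pm e)=-1$.
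  The last non-zero iterate $\partial_\pm^jg$ has weight
  $m_\pm=m\pm\rho_\pm(m)e$, and so $\partial_\pm\chi^{m_\pm}=0$.
  Differentiating $\chi^m=\chi^{m_\pm}(\chi^{\mp e})^{\rho_\pm(m)}$
  gives
  \[
  \partial_\pm\chi^m=\rho_\pm(m)\,\varphi_\pm\chi^{m\pm e},
  \qquad\text{where }\varphi_\pm=\partial_\pm\chi^{\mp e}\in K^*.
  \]

  Let $\rho$ be any ray of $\sigma$ with $\rho(e)<0$; there is one
  since $\rho_+(e)<0$. The vector $\rho+\rho(e)\rho_+$ takes the value
  $\rho(m_+)\geq0$ on each weight $m$, so it lies in $\sigma$. The ray
  $\rho$ is the sum of this vector and a positive multiple of the
  primitive vector $\rho_+\in\sigma$, whence $\rho=\rho_+$. Thus $e$ is
  a root with $\rho_e=\rho_+$. In the same way $-e$ is a root with
  $\rho_{-e}=\rho_-$. Moreover,
  \[
  [\partial_+,\partial_-]\chi^m=\varphi_+\varphi_-
  \bigl(\rho_-(m)(\rho_+(m)+1)-\rho_+(m)(\rho_-(m)+1)\bigr)\chi^m
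  =\varphi_+\varphi_-\,p(m)\chi^m .
  \]
  Since $p(e)=2$, the relation $[\delta,\partial_+]=2\partial_+$ forces
  $\varphi_+\varphi_-=1$. So \eqref{eq:fiber} holds for some
  $\varphi\in K^*$.

  Now take any $\SL$-root $e$ and any $\varphi\in K^*$. Then
  \eqref{eq:fiber} defines LNDs of $K[\sigma^\vee\cap M]$ with
  commutator $\delta_p$. By Lemma~\ref{lm:integrate} they give an
  action on $X$ exactly when they preserve $A$, that is, when
  \begin{equation}\label{eq:stable}
    \varphi A_m=A_{m+e}\quad\text{whenever }m,\,m+e\in\sigma^\vee\cap M .
  \end{equation}
  We claim that this is equivalent to
  \begin{equation}\label{eq:vertices}
    v(e)=-\ord_Z\varphi\quad\text{for every $Z$ and every vertex $v$
      of }\Delta_Z .
  \end{equation}
  Indeed, \eqref{eq:vertices} gives $\DD(m+e)=\DD(m)-\divi\varphi$ and
  hence \eqref{eq:stable}. Conversely, assume \eqref{eq:stable}. The
  linear forms that attain their minimum on $\Delta_Z$ at $v$ make up a
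  full-dimensional subcone of $\sigma^\vee$. Choose $m\in M$ so that
  $m$ and $m+e$ lie in it, and then $k>0$ so that $\DD(km)$ and
  $\DD(km+ke)$ are Cartier and base point free. The least values of
  $\ord_Z$ on $A_{km}$ and on $A_{km+ke}=\varphi^kA_{km}$ are $-kv(m)$
  and $-kv(m+e)$. Comparing them we get \eqref{eq:vertices}.

  Condition \eqref{eq:vertices} says precisely that
  $\DD(e)=-\divi\varphi=-\DD(-e)$. It determines $\varphi$ up to
  $A_0^*$. Conjugation by $\psi\in\Hom(M,A_0^*)$ preserves $e$ and
  multiplies $\varphi$ by $\psi(e)$, which can be any unit because $e$
  is primitive. This proves the bijection. The assertions on
  effectiveness are contained in Lemma~\ref{lm:integrate}.
\end{proof}

\begin{remark}
  The identification of conjugate actions is left implicit in
  \cite{AL12}, but it is needed. Grade $\KK[x,y,s^{\pm1}]$ by the
  degrees in $x$ and $y$. Then the actions with
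  $\partial_+=s^jx\,\partial/\partial y$ and
  $\partial_-=s^{-j}y\,\partial/\partial x$, $j\in\ZZ$, all have the
  same root.
\end{remark}

\subsection{Actions of horizontal type}

From now on $X=X[C,\DD]$ has complexity one. If an action is compatible
with a bigger torus $\TT'\supsetneq\TT$ in $\Aut(X)$, then $X$ is a
toric $\TT'$-variety and Theorem~\ref{th:fiber} applies with $Y$ a
point. The other actions will be described by the two families of
\cite{AL12}, which we index by $d\in\{1,2\}$.

\begin{definition}\label{def:normal}
  Let $C$ be $\AF^1$ or $\PP^1$ with coordinate $t$, and let $e\in M$.
  The divisor $\DD$ is in \emph{normal form} with respect to $e$ if
  \[
  \Delta_0=\conv(v_0^+,v_0^-)+\sigma,\qquad
  \Delta_1=\conv(0,v_1^+)+\sigma,\qquad
  \Delta_z=\sigma\ \text{ for }z\in\AF^1\setminus\{0,1\},
  \]
  and, when $C=\PP^1$, also $\Delta_\infty=\Pi+\sigma$ for a polytope
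  $\Pi\subseteq e^\perp$. Here $v_1^+\in N\setminus\sigma$,
  $v_1^+(e)=-1$, and one of the following holds:
  \begin{align*}
    d=1:&\qquad v_0^+=0,\quad v_0^-\in N\setminus\sigma,\quad v_0^-(e)=1;\\
    d=2:&\qquad v_0^+=v_0^-\in\tfrac12N,\quad v_0^-(e)=\tfrac12 .
  \end{align*}
  We put $v_1^-=0$, and $v_z^\pm=0$ for $z\in\AF^1\setminus\{0,1\}$,
  and we write $a_z=v_z^--v_z^+$.
\end{definition}

In both cases $v_0^+(e)=1-1/d$ and $v_0^-(e)=1/d$. To a normal form we
attach operators $\partial_\pm$ on $K[M]$ by setting, for homogeneous
$g\neq0$,
\begin{equation}\label{eq:hor}
  \begin{gathered}
    \partial_+t=d\cdot(t-1)\chi^e,\qquad \partial_-t=d\cdot t\chi^{-e},\\
    \partial_\pm g=g\cdot\partial_\pm t\cdot R_\pm(g),\qquad\text{where }
    R_\pm(g)=\sum_{z\in\AF^1}\frac{\nu_{z,v_z^\pm}(g)}{t-z}.
  \end{gathered}
\end{equation}
They are derivations, since $R_\pm(f\chi^m)=f'/f+\sum_z
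v_z^\pm(m)/(t-z)$. The derivation $\partial_\pm$ kills the functions
\[
g_m^\pm=t^{-v_0^\pm(m)}(t-1)^{-v_1^\pm(m)}\chi^m,\qquad m\in d\cdot M .
\]
For either sign, $\KK(X)$ is algebraic over the field generated by $t$
and the $g_m^\pm$. So any derivation of $\KK(X)$ is determined by its
values on these functions.

We shall use the following condition:
\begin{equation}\label{eq:star}
  \text{every ray of $\sigma$ that does not meet $\deg\DD$ lies in }
  e^\perp. \tag{$*$}
\end{equation}

Let $Q_1$ and $Q_2$ be the surfaces of ordered and of unordered pairs
of distinct points of the projective line. They are the quotients of
$\PSL$ by a maximal torus and by its normalizer, and $Q_1\to Q_2$ is an
\'etale double cover. Recall the group $G$ from
Section~\ref{sec:triples}.

\begin{lemma}\label{lm:orbit}
  Consider a compatible $\SL$-action of horizontal type on $X$ that is
  not compatible with a bigger torus. Then the center $S$ of $G$ lies
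  in $\TT$, we have $G/S=\PSL$, and $G$ has an open orbit $O\subseteq
  X$. For $d=1$ or $d=2$ there is a smooth equivariant morphism
  $\pi\colon O\to Q_d$ whose fibers are the $S$-orbits.
\end{lemma}

\begin{proof}
  The image of the diagonal torus of $\SL$ commutes with $\TT$, and the
  action is compatible with their product. So this image lies in $\TT$.
  Hence $G$ has maximal torus $\TT$, roots $\pm e$ and dimension $n+2$.
  In particular $S\subseteq\TT$ and $G/S=\PSL$. A general $G$-orbit
  does not lie in the closure of a $\TT$-orbit, so its dimension
  exceeds $n$. Thus there is an open orbit $O=G/H$, and $\dim H=1$. The
  group $H\cap S$ acts trivially on $O$, so it is trivial and $H$
  embeds in $\PSL$. If $H^\circ$ is a torus, then the image of $H$ is a
  maximal torus or its normalizer, and we take for $\pi$ the projection
  $G/H\to G/HS$.

  Otherwise $H^\circ$ is unipotent, and we may assume $H^\circ=U_+$.
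  Then $U_+\subseteq H\subseteq\TT U_+$, so $\TT$ normalizes $H$ and
  acts on $O$ by right translations. The weight spaces of right
  translation on $\KK[G/U_+]$ are pairwise non-isomorphic simple
  $G$-modules, by the algebraic Peter--Weyl theorem
  \cite[II.3.1]{Kra84}. The $G$-submodule $A\subseteq\KK[G/U_+]$ is
  therefore a sum of some of them, and right translations extend to
  $X$. The two-sided action of $\TT\times\TT$ normalizes $\SL$ and has
  an open orbit, namely the image of $(U_-\setminus\{1\})\TT U_+$. So
  the action is compatible with a bigger torus, contrary to our
  assumption.
\end{proof}

\begin{proposition}\label{pr:necessary}
  For an action as in Lemma~\ref{lm:orbit}, the curve $C$ is $\AF^1$ or
  $\PP^1$. For a suitable coordinate $t$ and after a shift, $\DD$ is in
  normal form with respect to $e=\deg\partial_+$, condition
  \eqref{eq:star} holds, and the $\partial_\pm$ are given by
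  \eqref{eq:hor}.
\end{proposition}

\begin{proof}
  \emph{Step 1: two functions on $Q_d$.} Let $\alpha,\beta$ be the two
  points of a pair. We choose the coordinate on the projective line so
  that $\partial_-\alpha=1$ and $\partial_+\alpha=-\alpha^2$, and
  likewise for $\beta$. Then $\alpha$ and $\beta$ have degree $e$.
  Define functions $u$ and $t$ on $Q_d$ by
  \begin{align*}
    d=1:&& u&=\alpha,& t&=\frac{\alpha}{\alpha-\beta},&
    t-1&=\frac{\beta}{\alpha-\beta};\\
    d=2:&& u&=\frac{\alpha+\beta}{2},&
    t&=\frac{(\alpha+\beta)^2}{(\alpha-\beta)^2},&
    t-1&=\frac{4\alpha\beta}{(\alpha-\beta)^2}.
  \end{align*}
  The function $t$ is regular on $Q_d$. It generates
  $K=\KK(Q_d)^\TT$, which is $\KK(\beta/\alpha)$ for $d=1$ and
  $\KK(\beta/\alpha+\alpha/\beta)$ for $d=2$. So $t$ identifies $C$
  with an open subset of $\PP^1$. Taking logarithmic derivatives of
  $t-1$ and of $t$ we find
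  \begin{equation}\label{eq:dt}
    \partial_+t=d\cdot(t-1)u,\qquad \partial_-t=d\cdot tu^{-1}.
  \end{equation}

  \emph{Step 2: divisors that meet $O$.} Since $S\subseteq\TT$, the
  $\TT$-stable prime divisors of $O$ are the preimages of the
  $\TT$-stable irreducible curves in $Q_d$. As $\TT$ has finitely many
  fixed points in $Q_d$, these curves are the components of the fibers
  $t=z$, $z\in\AF^1$. Since $\pi$ is smooth, orders of vanishing can be
  computed on $Q_d$, or on its \'etale cover $Q_1$. The formulas of
  Step~1 give the following table. Its last column names the vertex of
  $\Delta_z$ that corresponds to the divisor by Theorem~\ref{th:PS}.
  \[
  \renewcommand{\arraystretch}{1.2}
  \begin{array}{|c|c|c|c|c|c|}
    \hline
    d & z & \text{curve} & \ord(t-z) & \ord u & \text{vertex}\\
    \hline\hline
    1 & 0 & \beta=\infty & 1 & 0 & v_0^+\\
    1 & 0 & \alpha=0 & 1 & 1 & v_0^-\\
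    1 & 1 & \alpha=\infty & 1 & -1 & v_1^+\\
    1 & 1 & \beta=0 & 1 & 0 & v_1^-\\
    \hline
    2 & 0 & \alpha+\beta=0 & 2 & 1 & v_0^+=v_0^-\\
    2 & 1 & \infty\in\{\alpha,\beta\} & 1 & -1 & v_1^+\\
    2 & 1 & 0\in\{\alpha,\beta\} & 1 & 0 & v_1^-\\
    \hline
    1,2 & \neq0,1 & t=z & 1 & 0 & v_z^+=v_z^-\\
    \hline
  \end{array}
  \]
  Every $z\in\AF^1$ occurs, so $C=\AF^1$ or $C=\PP^1$.

  \emph{Step 3: the other divisors.} A prime divisor $D\subseteq
  X\setminus O$ is $G$-stable. So the $\partial_\pm$ preserve its local
  ring and the maximal ideal, and $\ord_D\partial_\pm f\geq\ord_Df$ for
  all $f\in\KK(X)^*$. For $f=t-1$ and $f=t$, formula \eqref{eq:dt}
  gives $\ord_Du\geq0$ and $\ord_Du^{-1}\geq0$. Hence $\ord_Du=0$. For
  $f=t-z$ with $z\in\AF^1$ it gives
  \[
  \ord_D\bigl(t(t-1)\bigr)=\ord_D(\partial_+t\cdot\partial_-t)
  \geq2\ord_D(t-z).
  \]
  As $t(t-1)$ has simple roots, $\ord_D(t-z)$ is not positive. Thus the
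  table lists all vertices of $\Delta_z$ for $z\in\AF^1$. The divisors
  given by vertices of $\Delta_\infty$ or by rays of $\sigma$ are not
  in the table, so $u$ has order zero along them.

  \emph{Step 4: the normal form.} By Theorem~\ref{th:PS}, the column
  $\ord(t-z)$ gives $\mu(v)$. So $v_1^\pm\in N$, and since $u/\chi^e\in
  K$, the next column gives $(v_1^--v_1^+)(e)=1$. Hence $e$ is
  primitive, and after a shift $\chi^e=u$. Now the column $\ord u$
  gives $\mu(v)v(e)$. For $z\in\AF^1$ let $w_z\in N$ be the vertex of
  $\Delta_z$ lying in $e^\perp$, with $w_0=0$ if $d=2$. The shift by
  $\psi(m)=\prod_z(t-z)^{-w_z(m)}$ moves these vertices to $0$ and
  keeps $\chi^e=u$. If $0$ is a vertex of $\Delta_z$, then no other
  vertex lies in $\sigma$. So for $z\in\AF^1$ the polyhedra $\Delta_z$
  are as in Definition~\ref{def:normal}. By Step~3 the vertices of
  $\Delta_\infty$ lie in $e^\perp$ and \eqref{eq:star} holds.

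  \emph{Step 5: the derivations.} The function $g_m^+$ has order zero
  along all divisors $(z,v_z^+)$. By the table, its zeros and poles in
  $O$ lie over the set of pairs containing $0$. This set is stable
  under $U_+$, which fixes $0$. Hence $g_m^+$ is invertible on a
  general $U_+$-orbit. Such an orbit is an affine line, so $g_m^+$ is
  constant on it, and $\partial_+g_m^+=0$. The same argument with
  $\infty$ in place of $0$ gives $\partial_-g_m^-=0$. Together with
  \eqref{eq:dt}, this proves \eqref{eq:hor}.
\end{proof}

\begin{proposition}\label{pr:sufficient}
  If $\DD$ is in normal form and satisfies \eqref{eq:star}, then
  \eqref{eq:hor} defines a compatible $\SL$-action of horizontal type
  on $X$. This action is not compatible with a bigger torus.
\end{proposition}

\begin{proof}
  \emph{Step 1: $\partial_\pm$ is an LND of $A$.} Fix a sign, and let
  $g\in A$ be homogeneous with $R=R_\pm(g)\neq0$. The function $R$ has
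  only simple poles and vanishes at $\infty$. For each $\nu$ occurring
  in Theorem~\ref{th:PS} we must show that $\nu(\partial_\pm
  g)=\nu(g)+\nu(\partial_\pm t)+\nu(R)$ is non-negative.
  Definition~\ref{def:normal} and \eqref{eq:star} give the following
  values, where $z\in\AF^1$.
  \[
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{|c||c|c|c|c|}
    \hline
    \nu & \nu_\rho & \nu_{\infty,v} & \nu_{z,v},\ v\neq v_z^\pm &
    \nu_{z,v},\ v=v_z^\pm\\
    \hline
    \nu(\partial_\pm t) & 0 & -1 & 1 & 1-1/\mu(v)\\
    \hline
    \nu(R) & 0 & \geq1 & \geq-1 & \geq-1\\
    \hline
  \end{array}
  \]
  In the first three cases $\nu(\partial_\pm g)\geq\nu(g)\geq0$. In the
  last case either $\nu(g)\geq1/\mu(v)$, or $\nu(g)=0$ and $R$ has no
  pole at $z$. Either way $\nu(\partial_\pm g)\geq0$. So
  $\partial_\pm A\subseteq A$.

  The sum $\ell=\sum_{z\in\AF^1}\nu_{z,v_z^\pm}$ is non-negative on the
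  non-zero homogeneous elements of $A$. We have $\ell(\partial_\pm
  t)=1-1/d$ and $\ell(R)=-\ord_\infty R\leq-1$. Thus $\ell(\partial_\pm
  g)\leq\ell(g)-1/d$, and $\partial_\pm$ is locally nilpotent.

  \emph{Step 2: the commutator $\delta=[\partial_+,\partial_-]$.} We
  have $\delta t=0$, because
  \[
  R_+(\partial_-t)=\frac{1/d}{t}+\frac1{t-1}=R_-(\partial_+t).
  \]
  Put $p=d\cdot(a_0+a_1)\in N$, so that $p(e)=2$. Since
  $\nu_{z,v_z^+}(g_m^-)=-a_z(m)$, we get
  \[
  \partial_+g_m^-=\bigl(d\cdot a_0(m)\,t^{-1}\chi^e-p(m)\chi^e\bigr)g_m^- .
  \]
  The first term in parentheses is killed by $\partial_-$, as
  $t^{-1}\chi^e=g_e^-$ for $d=1$ and $a_0=0$ for $d=2$. Also
  $\partial_-\chi^e=1$. Hence $\delta
  g_m^-=-\partial_-\partial_+g_m^-=p(m)g_m^-$, and so
  $\delta=\delta_p$. Lemma~\ref{lm:integrate} gives a compatible
  action. It is of horizontal type because $\partial_+t\neq0$.

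  \emph{Step 3: bigger tori.} Let a torus $\TT'\supseteq\TT$ in
  $\Aut(X)$ normalize the action. It commutes with $\TT$, so it
  multiplies $\partial_+$ and $\partial_-$ by mutually inverse
  characters. Its action on $K$ therefore preserves the map
  $(f_1,f_2)\mapsto\partial_+f_1\cdot\partial_-f_2$, that is, the
  tensor $d^2\,t(t-1)(\partial/\partial t)^{\otimes2}$ on $\PP^1$. So
  $\TT'$ permutes the zeros $0,1,\infty$ of this tensor. A torus has no
  non-trivial finite quotients, so $\TT'$ fixes the three points and
  acts trivially on $K$. Hence $\dim\TT'\leq n$ and $\TT'=\TT$.
\end{proof}

The two propositions complete the classification. It remains to put
\eqref{eq:star} in the form used in \cite{AL12}. There the two families
$(v_z^+)$ and $(v_z^-)$ are called \emph{colorings} of $\DD$, with
marked point $0$ and point at infinity $\infty$. Their
\emph{associated cones} $\tomega_\pm\subseteq N_\QQ\oplus\QQ$ are
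generated by $(\Delta_0+\Delta_1-v_0^\pm-v_1^\pm,0)$, by $(v_0^\pm,1)$
and, if $C=\PP^1$, by $(\Delta_\infty+v_1^\pm,-1)$. One also puts
$\te_\pm=(\pm e,-1/d\mp v_0^\pm(e))$, so that $\te_+=(e,-1)$ and
$\te_-=(-e,0)$.

\begin{lemma}\label{lm:roots}
  A divisor $\DD$ in normal form satisfies \eqref{eq:star} if and only
  if $\te_+$ is a root of $\tomega_+$ and $\te_-$ is a root of
  $\tomega_-$.
\end{lemma}

\begin{proof}
  The cone $\tomega_\pm$ has the generators
  \[
  (\rho,0),\qquad(\pm a_0,0),\qquad(\pm a_1,0),\qquad(v_0^\pm,1),
  \qquad(y+v_1^\pm,-1),
  \]
  where $\rho$ runs over the rays of $\sigma$ and $y$ over the vertices
  of $\Pi$. We omit the second if $d=2$ and the last if $C=\AF^1$. The
  values of $\te_\pm$ on them are $\pm\rho(e)$, $1$, $1$, $-1/d$ and
  $0$. Let $\kappa_\pm\subseteq\tomega_\pm$ be the cone obtained by
  discarding the generators $(\rho,0)$ with $\pm\rho(e)<0$. If $(w,0)$
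  is written as a non-negative combination of the remaining generators,
  then
  \[
  w=s\pm c_0a_0\pm c_1a_1+c\,(v_0^\pm+v_1^\pm+y),\qquad
  \pm w(e)\geq c_0+c_1-c/d,
  \]
  with $s\in\sigma$, $y\in\Pi$ and $c_0,c_1,c\geq0$. Here $c_0=0$ if
  $d=2$, and $c=0$ if $C=\AF^1$. If $\pm w(e)\leq0$ and $c>0$, then
  $c_0,c_1\leq c$, and so
  \begin{equation}\label{eq:deg}
    \frac wc=\Bigl(v_0^\pm\pm\frac{c_0}{c}a_0\Bigr)
    +\Bigl(v_1^\pm\pm\frac{c_1}{c}a_1\Bigr)+\Bigl(y+\frac sc\Bigr)
    \in\deg\DD .
  \end{equation}

  Suppose that $\te_\pm$ is a root. The vector $(v_0^\pm,1)$ is the
  only generator with positive last coordinate, so it spans a ray. Then
  $\te_\pm$ is non-negative on all other rays, and
  $\tomega_\pm=\kappa_\pm$. If $\rho$ is a ray of $\sigma$ with
  $\pm\rho(e)<0$, take $w=\rho$. Then $c>0$, and $\rho$ meets $\deg\DD$
  by \eqref{eq:deg}. The two signs together give \eqref{eq:star}.

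  Conversely, assume \eqref{eq:star}. A ray $\rho$ with $\pm\rho(e)<0$
  meets $\deg\DD=P+\sigma$, where
  $P=\conv(v_0^+,v_0^-)+\conv(v_1^+,v_1^-)+\Pi\subseteq
  \sigma\setminus\{0\}$. Being a face of $\sigma$, it meets $P$. Since
  $(P,0)\subseteq\kappa_\pm$, we get $\tomega_\pm=\kappa_\pm$. This
  cone is pointed. Indeed, if $w=0$ above, then $c=0$ by
  \eqref{eq:deg}, and hence $c_0=c_1=0$ and $s=0$. Finally, $\te_\pm$
  equals $-1$ on the lattice vector $d\cdot(v_0^\pm,1)$ and is
  non-negative on the other generators of $\kappa_\pm$. So it is a
  root.
\end{proof}

\begin{theorem}\label{th:hor}
  An affine $\TT$-variety $X=X[C,\DD]$ of complexity one carries a
  compatible $\SL$-action of horizontal type that is compatible with no
  bigger torus exactly when
  \begin{enumerate}[(i)]
  \item $C$ is isomorphic to $\AF^1$ or to $\PP^1$;
  \item for some coordinate on $C$ and some $e\in M$, a shift of $\DD$
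    is in one of the two normal forms of Definition~\ref{def:normal};
    and
  \item for this normal form, $\te_+$ and $\te_-$ are roots of
    $\tomega_+$ and $\tomega_-$, respectively.
  \end{enumerate}
  Condition \textup{(iii)} may be replaced by \eqref{eq:star}. For any
  such data the derivations \eqref{eq:hor} and their commutator form
  the $\slt$-triple of an action of this kind, and every action of this
  kind is obtained in this way.
\end{theorem}

\begin{proof}
  Combine Propositions~\ref{pr:necessary} and~\ref{pr:sufficient} with
  Lemma~\ref{lm:roots}.
\end{proof}

\begin{remark}
  In \cite[Theorem~2.18]{AL12} the derivations $\partial_\pm$ are
  described as the LNDs of the \emph{coherent pairs} formed by the
  colorings $(v_z^\pm)$ and the vectors $\pm e$. This agrees with
  Theorem~\ref{th:hor}. Since $\tomega_\pm$ is pointed,
  $v_0^\pm+v_1^\pm$ is a vertex of $\Delta_0+\Delta_1$, as required of
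  a coloring. The first condition of coherence
  \cite[Definition~1.9]{AL12} is (iii), and the other three are
  inequalities that hold with equality for a normal form. Put
  $\xi^m=(t-1)^{-v_1^\pm(m)}\chi^m$ and let $s^\pm$ be the last
  coordinate of $\te_\pm$. Then \eqref{eq:hor} reads
  \[
  \partial_\pm(t^r\xi^m)=d\cdot\bigl(r+v_0^\pm(m)\bigr)\,
  t^{r+s^\pm}\xi^{m\pm e},
  \]
  which is the formula given there for the LND of a coherent pair.
\end{remark}

\end{document}
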